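# Optimal Decay of Wannier Functions in One Dimensional Disordered Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast Wannier functions can decay in a one dimensional disordered system. For a bounded ergodic potential of any strength, the optimal rate $h$ is almost surely the maximum of the Lyapunov exponent over the closed gap containing the Fermi energy. If there is no gap, it is the Lyapunov exponent at the Fermi energy. The eigenfunctions of the projected position operator attain this rate whenever $h>0$, and no basis of the occupied states has a larger common rate. The density matrix decays at exactly the same rate. This extends Kohn's formula for crystals to disordered systems. For cosine wells of random depths, the construction succeeds at every disorder strength and every Fermi energy.

## I. Introduction

Wannier functions [1] describe the occupied states of a solid by orthonormal orbitals localized in space. They are used in the theory of polarization, in linear-scaling algorithms and in the derivation of lattice models [2]. In each of these uses, the decay rate of the orbitals controls the error made by truncating them.

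For one dimensional crystals this rate is known exactly. Kohn [3] showed that the best rate for the lowest band of a symmetric crystal is the largest imaginary part of the Bloch wave vector in the gap above it. He and Vanderbilt [4] found the accompanying power laws.

Generalized Wannier functions (GWFs) for non-periodic systems were first obtained for defects and weak disorder [5,6]. Kivelson [7] proposed to define them as eigenfunctions of the projected position operator, and Nenciu and Nenciu [8] proved that these decay exponentially for every isolated band. Cornean, Nenciu and Nenciu [9] showed that they inherit any decay rate that the density matrix has uniformly in space. Zhu, Chen and Wu [10] constructed GWFs numerically from energy eigenstates, using a phase transformation and an optimized band matrix. In their main example the method works up to a disorder of about 15%. More recent work has concentrated on existence in higher dimensions [11,12], again for gapped systems.

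These results do not give the decay rate of a disordered sample. A spatially uniform rate is limited by the worst region of the sample, however rare, and it can vanish when disorder closes the gap. Without a gap, localization estimates give exponential decay of the averaged density matrix [13,14], but not the best rate for a basis. Anderson localized eigenstates form a basis themselves, but each decays at the Lyapunov exponent of its own energy [15]. At weak disorder this is far below Kohn's rate.

Here we find the optimal rate for every bounded ergodic potential in one dimension, and prove that Kivelson's functions attain it. We assume neither a gap, nor independence of the disorder, nor Anderson localization. We also obtain a necessary and sufficient condition for an exponentially localized basis to exist, and a bound valid for each individual gapped potential.

Section II describes the construction and states the results. Section III applies them to crystals and to the model of Ref. [10]. Section IV discusses their scope, and Sec. V concludes. The proofs of the theorems are in the Appendix.

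## II. Method

Consider
$$H=-\frac{d^2}{dx^2}+V(x),\qquad |V|\le V_0, \tag{1}$$
on $L^2(\mathbb R)$, with $V$ real. Let $P\neq0$ be the spectral projection onto energies up to $E_F$, and let $X$ be the position operator. We write $\chi_j$ for the indicator function of the cell $[j,j+1)$. The transfer matrix $M_{kj}(z)$ maps $(\psi(j),\psi'(j))$ to $(\psi(k),\psi'(k))$ for solutions of $H\psi=z\psi$. It has determinant one, so $\|M_{kj}\|=\|M_{jk}\|$.

Following Ref. [7], we take the GWFs to be an orthonormal eigenbasis of $PXP$ in the range of $P$:
$$PXP\,W_n=x_nW_n. \tag{2}$$
In a finite sample with open ends, this amounts to diagonalizing the matrix $\langle\phi_m|x|\phi_{m'}\rangle$ of the occupied eigenstates. The result is the exact minimizer of the total spread [16], which is the functional minimized numerically in Ref. [10]. We work on the infinite line.

Our first result needs no statistical assumption.

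**Theorem 1.** *Let $E_F$ lie in an open gap of $H$, and let $E$ be any energy in that gap. For every $\theta\in(0,1)$ there is a constant $C$ such that, for all $n$ and $k$,*
$$\|\chi_kW_n\|\le C\,\|M_{k,\lfloor x_n\rfloor}(E)\|^{-\theta}. \tag{3}$$

Now let the potential be ergodic. This means that $V_{\tau\omega}(x)=V_\omega(x+1)$ for an invertible ergodic transformation $\tau$ of a probability space, with $V_0$ independent of $\omega$. Periodic, quasiperiodic and random lattices are all included. The Lyapunov exponent is
$$\gamma(E)=\inf_{m\ge1}\frac1m\,\mathbb E\ln\|M_{m0}(E)\|. \tag{4}$$
We recall some standard facts [17]. The spectrum is almost surely a fixed set $\Sigma$. Any given energy is almost surely not an eigenvalue, so $\Sigma$ has no isolated points. The function $\gamma$ is upper semicontinuous, and it is positive outside $\Sigma$.

Fix $E_F>E_0=\inf\Sigma$ and put
$$E_-=\sup\big(\Sigma\cap(-\infty,E_F)\big),\qquad E_+=\inf\big(\Sigma\cap(E_F,\infty)\big),$$
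$$h=\max_{E_-\le E\le E_+}\gamma(E). \tag{5}$$
If $E_F$ lies in a gap or at its edge, $[E_-,E_+]$ is the closed gap. Otherwise $E_-=E_+=E_F$ and $h=\gamma(E_F)$.

We measure the decay of a function to the right and to the left by
$$\rho_\pm(f)=\liminf_{k\to\pm\infty}\frac{-\ln\|\chi_kf\|}{|k|}. \tag{6}$$

**Theorem 2.** *The following statements hold almost surely.*

*(i) If $h>0$, then $PXP$ is self-adjoint on $\operatorname{Ran}P\cap\operatorname{Dom}X$ and has discrete spectrum. For every $\varepsilon>0$ there is a sample-dependent constant $C$ such that, for all $n$ and $k$,*
$$\|\chi_kW_n\|\le C\,e^{\varepsilon|x_n|}\,e^{-(h-\varepsilon)|k-x_n|}. \tag{7}$$

*(ii) For every $\kappa>h$, the functions $f\in\operatorname{Ran}P$ with $\rho_+(f)\ge\kappa$ or $\rho_-(f)\ge\kappa$ are not complete in $\operatorname{Ran}P$.*

*(iii) For every nonzero, compactly supported $g\in L^2$, we have $\rho_\pm(Pg)=h$.*

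*(iv) If $h>0$, every GWF satisfies*
$$h\le\rho_\pm(W_n)\le\min(h_{\rm occ},h_{\rm emp}), \tag{8}$$
*where $h_{\rm occ}=\max_{[E_0,E_+]}\gamma$ and $h_{\rm emp}=\sup_{[E_-,\infty)}\gamma$.*

By (i) and (ii), $h$ is the largest rate that all members of a basis can share, whether the basis is orthogonal or not. In particular, **a basis with a common positive decay rate exists if and only if $E_-<E_+$ or $\gamma(E_F)>0$.** The factor $e^{\varepsilon|x_n|}$ is the usual allowance for rare regions [18].

The proof has three steps.

First, we bound the density matrix by the transfer matrix at a single real energy:
$$\|\chi_kP\chi_j\|\le C\,\frac{K_jK_k}{\|M_{kj}(E)\|},\qquad K_j=\|(H-E)^{-1}\chi_j\|. \tag{9}$$
Here $j\ne k$, and $E$ is an energy separating occupied from empty states. It may belong to the spectrum.

Second, we pass from $P$ to the GWFs by a weighted commutator estimate in the manner of Refs. [8,9]. The new feature is that both the weight and the position operator are held constant across bad regions of the sample. The cost is then only the fraction of space that these regions occupy.

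Third, we show that a function decaying faster than $h$ has a resolvent that continues analytically through the Fermi level. Such a function is orthogonal to all states near that level, which gives optimality.

## III. Examples

We start with a crystal. There $\gamma$ vanishes in the bands and equals the modulus of the imaginary part of the Bloch wave vector in the gaps. For a filled lowest band $h_{\rm occ}=h$, so Eq. (8) reproduces Kohn's rate. If $E_F$ is inside a band, then $h=0$.

Next we take the cosine wells of Ref. [10]:
$$V(x)=A_j[\cos2\pi x-1]\quad\text{for } j\le x<j+1,\qquad A_j=A(1+\eta\,\mathfrak R_j). \tag{10}$$
Here $A>0$, and the $\mathfrak R_j$ are independent and uniform on $[-\frac12,\frac12]$.

**Proposition.** *For the potential (10):*

*(a) For every $\eta>0$ and every $E_F>E_0$, we have $h>0$. The GWFs therefore exist and satisfy Eq. (7).*

*(b) Let $E_F$ lie in the first gap of the clean lattice. For sufficiently small $\eta$, every GWF has $\rho_\pm(W_n)=h$.*

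*(c) Suppose $E_F$ lies inside a band of a crystal whose depth is in the allowed range of $A_j$. Then almost surely there is no bound $\|\chi_kP\chi_j\|\le Ce^{-\alpha|k-j|}$ with $\alpha>0$ valid for all $j,k$.*

In case (c) the uniform theory of Refs. [8,9] gives no rate, while Eq. (7) gives the optimal one.

*Proof.* (a) Furstenberg's theorem [19] gives $\gamma(E)>0$ if the closed group generated by the one-cell matrices is noncompact and leaves no finite set of directions invariant. For general single-site potentials this is known outside a discrete set of energies [20]. We check it here at every real $E$.

Let $M(t)$ be the one-cell matrix for depth $t$. Since $\cos2\pi x-1<0$ almost everywhere, Sturm comparison shows that the direction of $M(t)v$ turns strictly monotonically with $t$, for every $v\ne0$. Hence no finite set of directions is invariant.

A compact group would preserve a positive definite quadratic form. By analyticity, $M(t)$ would then preserve it for all real $t$. The entries of $M(t)$ are entire functions of order at most $1/2$, so boundedness on the real line would make them constant by the Phragmén–Lindelöf principle. This contradicts the strict turning.

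(b) The disorder changes $V$ by at most $A\eta$. For small $\eta$, $E_F$ therefore stays a fixed distance from $\Sigma$. The Combes–Thomas estimate [21] then gives $h\ge\gamma(E_F)\ge c>0$, with $c$ independent of $\eta$.

Also, $[E_0,E_-]$ lies within $A\eta$ of the clean lowest band, on which the clean transfer matrices satisfy $\|M_{m0}\|\le Cm$. Choose $m$ with $m^{-1}\ln(Cm)<c/2$. For small $\eta$, continuity of $M_{m0}$ and Eq. (4) give $\gamma<c$ on $[E_0,E_-]$. Thus $h_{\rm occ}=h$, and Eq. (8) applies.

(c) Almost surely the sample contains arbitrarily long runs of depths arbitrarily close to that of the crystal. Suitable translates of $H$ therefore converge to the crystal Hamiltonian in the strong resolvent sense. Since $E_F$ is not an eigenvalue of the crystal, the projections converge strongly. A uniform bound would pass to the limit, contradicting Theorem 2(iii) for the crystal, where $h=0$. ∎

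## IV. Discussion

Equation (5) shows what replaces Kohn's branch point. The Thouless formula [17] makes $\gamma$ strictly concave in a gap. The rate is therefore set either by the unique stationary point of $\gamma$ in the gap or by a gap edge. When disorder closes the gap, it is set by $E_F$ itself. Occupied states with longer localization lengths do not lower the rate, because their tails cancel in the GWFs.

Higher bands are covered as well. Let $P\neq0$ project onto an energy window whose two ends have rates $h'$ and $h''$ in the sense of Eq. (5). Then Theorem 2(i) and (ii) hold with $h=\min(h',h'')$. Indeed, $P$ is a difference of two projections obeying Eq. (A7), Lemma 2 allows any bounded window, and the proof of (ii) can be run at either end.

One case is not fully settled. Equation (8) fixes the rate of every single GWF unless $\gamma$ exceeds $h$ both below $E_-$ and above $E_+$. In that case we prove that all GWFs decay at least at rate $h$ and that $\inf_n\rho_\pm(W_n)=h$, but we do not exclude that some decay faster. The optimal common rate and the rate of the density matrix are exact in every case.

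We also do not determine subexponential factors such as those of Ref. [4]. The argument relies on $2\times2$ transfer matrices and is specific to one dimension.

## V. Conclusion

For a bounded ergodic potential on the line, the optimal decay rate of Wannier functions is the Lyapunov exponent maximized over the closed gap at the Fermi level, or its value at the Fermi level if there is no gap. One construction attains this rate whenever it is positive, and no exponentially localized basis with a common rate exists when it is zero. For random cosine wells there is consequently no threshold of disorder beyond which localized Wannier functions are lost.

## Appendix: Details of the proofs

Write $Q=1-P$ and $R(z)=(H-z)^{-1}$. For a solution $\psi$ of $H\psi=z\psi$, let $r(j)$ be the length of the vector $(\psi(j),\psi'(j))$. Standard ODE estimates show that $r(j)$, $\|\chi_j\psi\|$ and $\|\chi_{j-1}\psi\|$ are comparable, with constants depending only on $V_0$ and a bound on $|z|$.

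For $z$ outside the spectrum, let $\psi_\pm$ be the solutions that are square integrable at $\pm\infty$, normalized by $\psi_-'\psi_+-\psi_-\psi_+'=1$. The kernel of $R(z)$ is then $\psi_-(\min(x,y))\,\psi_+(\max(x,y))$.

### 1. The density matrix and the transfer matrix

**Lemma 1.** *Let $E>-V_0$ not be an eigenvalue of $H$, and let $P$ project onto energies below $E$. Suppose that each $(H-E)^{-1}\chi_j$ is everywhere defined and bounded. Then Eq. (9) holds for $j\ne k$, with $C$ depending only on $V_0$ and $E$.*

This hypothesis is of the kind used by Simon and Wolff [22].

*Proof.* Let $\mathcal C$ be the circle with center $-V_0$ passing through $E$. For $z\in\mathcal C$ and real $t\ge-V_0$,
$$|t-z|^2-|t-E|^2=2(t+V_0)(E-\operatorname{Re}z)\ge0. \tag{A1}$$
We use this inequality twice.

First, the spectral theorem gives $\|R(z)\chi_j\|\le K_j$ on $\mathcal C\setminus\{E\}$. Taking adjoints gives $\|\chi_jR(z)\|\le K_j$. Fubini's theorem then justifies
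$$P\chi_j=-\frac1{2\pi i}\oint_{\mathcal C}R(z)\chi_j\,dz, \tag{A2}$$
even if $E$ is in the spectrum.

Second, let $j<k$. Each entry of $M_{kj}(z)$ is an entire function of order at most $1/2$. Its zeros are the eigenvalues of $H$ on $[j,k]$ with a Dirichlet or Neumann condition at each end, so they are real and at least $-V_0$. By Hadamard's theorem the entry is a product over its zeros, with no exponential factor. By Eq. (A1), its modulus on $\mathcal C$ is at least its modulus at $E$. Hence
$$\|M_{kj}(z)\|\ge2^{-1/2}\|M_{kj}(E)\|\qquad(z\in\mathcal C). \tag{A3}$$

Now fix a nonreal $z\in\mathcal C$, and put
$$G=r_-(j)\,r_+(k),\qquad p_j=r_-(j)\,r_+(j).$$
The operator $\chi_kR(z)\chi_j$ has rank one, and its norm is comparable to $G$. Likewise $\|\chi_jR(z)\chi_{j-1}\|$ is comparable to $p_j$. Therefore
$$G\le C\min(K_j,K_k),\qquad 1\le p_j\le CK_j, \tag{A4}$$
where the lower bound comes from the Wronskian.

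Expand a unit vector at $j$ in the data of $\psi_+$ and $\psi_-$. By Cramer's rule the two coefficients are at most $r_-(j)$ and $r_+(j)$ in modulus. Thus
$$\|M_{kj}(z)\|\le r_-(j)r_+(k)+r_+(j)r_-(k)=G+\frac{p_jp_k}{G}. \tag{A5}$$
Multiplying by $G$ and using Eq. (A4), we get $G\,\|M_{kj}(z)\|\le CK_jK_k$. Together with Eq. (A3), this gives
$$\|\chi_kR(z)\chi_j\|\le \frac{CK_jK_k}{\|M_{kj}(E)\|}.$$
Inserting this bound in Eq. (A2) proves Eq. (9). The case $j>k$ follows by taking adjoints. ∎

### 2. From the density matrix to the GWFs

**Lemma 2.** *Let $P$ be the spectral projection of $H$ for a bounded energy interval. Let $Y$ and $\Phi$ be real functions, constant on each cell, with values $Y_j$ and $\Phi_j$. Assume:*

*(a) $|\Phi_j-\Phi_k|\le L|j-k|$ for some $L$;*

*(b) for every $\delta>0$ there is $c_\delta$ with $|x-Y(x)|\le\delta|x|+c_\delta$;*

*(c) the following number is finite:*
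$$B=\sup_j\sum_k\|\chi_jP\chi_k\|\Big[\big(1+|Y_j-Y_k|\big)e^{|\Phi_j-\Phi_k|}-1\Big].$$

*Then $PXP$ is self-adjoint on $\operatorname{Ran}P\cap\operatorname{Dom}X$ and has discrete spectrum. For each $\varepsilon>0$, every normalized eigenfunction $W$ with eigenvalue $\lambda$ satisfies*
$$\|e^{|\Phi-\Phi(\lambda)|}W\|\le C_\varepsilon e^{\varepsilon|\lambda|},$$
*with $C_\varepsilon$ independent of $W$ and $\lambda$. If $X-Y$ is bounded, one may take $\varepsilon=0$.*

*Proof.* Let $J$ be the operator with blocks $(Y_j-Y_k)\chi_jP\chi_k$. Let $F$ be bounded and constant on cells, with $|F_j-F_k|\le|\Phi_j-\Phi_k|$. The Schur test, applied to $e^FJe^{-F}$ and to $e^FPe^{-F}-P$, gives
$$\|e^FJe^{-F}\|\le B,\qquad\|e^FQe^{-F}\|\le1+B. \tag{A6}$$

By (b), $X$ and $Y$ have the same domain and equivalent graph norms. Comparing cell by cell shows that $YPf=PYf+Jf$ on this domain. So $P$ preserves the domain and is bounded in the graph norm.

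Put $D=X-Y$. Then
$$PXQ+QXP=(Q-P)J+PDQ+QDP.$$
By (b), this symmetric operator has relative bound zero with respect to $X$. The Kato–Rellich theorem shows that $PXP+QXQ$ is self-adjoint on $\operatorname{Dom}X$. It commutes with $P$, so its restriction to $\operatorname{Ran}P$ is self-adjoint.

On the unit ball of the graph norm of this restriction, $\|Xf\|$ is bounded. So is $\|f'\|$, because the energy is bounded. The ball is therefore precompact in $L^2$ by Rellich's criterion, and the spectrum is discrete.

The eigenvalue equation reads
$$(X-\lambda)W=QXW=QJW+QDW.$$
Take $F=\min(|\Phi-\Phi(\lambda)|,N)$. By (b),
$$\|e^FDW\|\le\delta\|e^F(X-\lambda)W\|+(\delta|\lambda|+c_\delta)\|e^FW\|.$$
If $(1+B)\delta\le\frac12$, Eq. (A6) now gives
$$\|e^F(X-\lambda)W\|\le\ell\,\|e^FW\|,\qquad \ell=2(1+B)(B+\delta|\lambda|+c_\delta).$$

By Chebyshev's inequality, at least three quarters of $\|e^FW\|^2$ comes from the region $|x-\lambda|\le2\ell$. There $F\le L(2\ell+1)$, so
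$$\|e^FW\|^2\le\tfrac43\,e^{2L(2\ell+1)}.$$
Let $N\to\infty$ and choose $\delta$ small. If $D$ is bounded, take $\delta=0$. ∎

### 3. Proof of Theorem 1

Here $E$ is outside the spectrum, so the $K_j$ are uniformly bounded. Equations (A4) and (A5) also hold at $z=E$. In particular $1\le p_j\le C$.

Put $\varphi_j=-\ln r_+(j)$. For $j<k$ we have $G=p_je^{\varphi_j-\varphi_k}$. The definition of the transfer matrix and Eq. (A5) therefore give
$$e^{|\varphi_k-\varphi_j|}\le\|M_{kj}(E)\|\le Ce^{|\varphi_k-\varphi_j|}.$$
The Combes–Thomas estimate [21] says that $G\le Ce^{-c|k-j|}$ for some $c>0$. Hence
$$\|M_{kj}(E)\|\ge p_j/G\ge C^{-1}e^{c|k-j|}.$$

Apply Lemma 2 with $Y_j=j$ and $\Phi_j=\theta\varphi_j$. Condition (a) holds because one-cell transfer matrices are bounded, and $X-Y$ is bounded. By Lemma 1, the terms in (c) are at most $C(1+|j-k|)\|M_{kj}(E)\|^{\theta-1}$, which is summable uniformly in $j$. Thus
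$$\|\chi_kW_n\|\le Ce^{-\theta|\varphi_k-\varphi_{\lfloor x_n\rfloor}|},$$
which gives Eq. (3). ∎

### 4. Proof of Theorem 2(i)

Fix $E\in[E_-,E_+]$ with $\gamma(E)=h>0$. Almost surely $H$ has no spectral weight in $[E_-,E_+]$, so $P$ is the projection onto energies below $E$.

By the two-sided Oseledets theorem [23], there are almost surely two independent solutions $\psi_\pm$ at energy $E$ with
$$\ln r_\pm(j)=\mp hj+o(|j|)\qquad(|j|\to\infty).$$
Normalize their Wronskian to one. For $f$ supported in cell $j$, the Green kernel built from them gives a square integrable solution of $(H-E)v=f$. Hence
$$K_j\le C\Big(r_-(j)\sum_{k\ge j}r_+(k)+r_+(j)\sum_{k\le j}r_-(k)\Big)\le e^{o(|j|)}.$$
Also $\|M_{kj}(E)\|\ge r_+(j)/r_+(k)$. Lemma 1 therefore gives, for every $\delta>0$,
$$\|\chi_kP\chi_j\|\le C_\delta(\omega)\,e^{-h|k-j|+\delta(|j|+|k|)}. \tag{A7}$$

Let $0<\kappa'<\kappa<h$. For $j<0\le k$ we have $|j|+|k|=k-j$. By Eq. (A7), the random variable
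$$Z(\omega)=\sup_{j<0\le k}e^{\kappa(k-j)}\|\chi_kP_\omega\chi_j\|$$
is almost surely finite. Choose $\Lambda$ so large that $p=\mathbb P(Z\le\Lambda)$ is close to one.

Call an integer $s$ *good* if $Z(\tau^s\omega)\le\Lambda$. The good integers play the role of a Pesin set. Define $\nu_0=0$, and let $\nu_s-\nu_{s-1}$ be one if $s$ is good and zero otherwise. Birkhoff's theorem gives $\nu_j=pj+o(|j|)$.

Apply Lemma 2 with
$$Y_j=\nu_j/p,\qquad\Phi_j=\kappa'\nu_j.$$
Conditions (a) and (b) hold by construction. For (c), take $j<k$ and distinguish two cases.

- If $\nu_j=\nu_k$, the corresponding term vanishes.
- Otherwise there is a good $s$ with $j<s\le k$. Translation covariance gives $\|\chi_kP\chi_j\|\le\Lambda e^{-\kappa(k-j)}$, so the term is at most $\Lambda\big(1+(k-j)/p\big)e^{-(\kappa-\kappa')(k-j)}$.

Hence $B<\infty$, and Lemma 2 applies. By (b),
$$|\Phi_k-\Phi(x_n)|\ge\kappa'p\,\big[(1-\delta)|k-x_n|-2\delta|x_n|-2c_\delta\big].$$
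Along a countable sequence of choices, $\delta\to0$ and $\kappa'p\to h$. This proves Eq. (7). ∎

### 5. Continuation in energy

Write $1_I(H)$ for the spectral projection onto an interval $I$.

**Lemma 3.** *Almost surely, the following holds for all $f\in L^2$ and all open intervals $I'\subset I$ with $I'\cap\Sigma\ne\emptyset$. If $\gamma<\rho_+(f)$ on $I$ and $1_{I'}(H)f=0$, then $1_I(H)f=0$. The same is true with $\rho_-$ in place of $\rho_+$.*

*Proof.* We first fix the set of full probability, using two observations.

The first is a locally uniform growth bound, as in Ref. [15]. For a closed disc $\mathcal D$ in the complex plane, $\ln\sup_{z\in\mathcal D}\|M_{k0}(z)\|$ is subadditive along the dynamics. By Kingman's theorem [23], its growth rate as $k\to\pm\infty$ is almost surely
$$\gamma(\mathcal D)=\inf_m\frac1m\,\mathbb E\ln\sup_{z\in\mathcal D}\|M_{m0}(z)\|.$$
For fixed $m$, $M_{m0}(z)$ is continuous in $z$, uniformly in $\omega$. Hence $\gamma(E)<\kappa$ implies $\gamma(\mathcal D)<\kappa$ for all sufficiently small discs containing $E$. We use only discs with rational real center and rational radius, of which there are countably many.

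The second is that the Dirichlet operator $H_+$ on $(0,\infty)$ almost surely has $\Sigma$ in its essential spectrum. To see this, take rational $E'$ and $\epsilon$ with $\operatorname{dist}(E',\Sigma)<\epsilon$. There are compactly supported unit vectors $g$ with $\|(H-E')g\|<\epsilon$. By ergodicity such vectors occur arbitrarily far to the right, so $H_+$ has essential spectrum within $\epsilon$ of $E'$. The left half-line is treated in the same way.

Now let $f$, $I$ and $I'$ be given. Cover $I$ by interiors of discs with $\gamma(\mathcal D)<\rho_+(f)$ whose real diameters lie in $I$. Call their union $U$.

Let $s(x,t;z)$ be the solution in $x$ with value zero and derivative one at $x=t$. It is entire in $z$. By the growth bound,
$$v(x,z)=\int_x^\infty s(x,t;z)f(t)\,dt$$
and $\partial_xv(x,z)$ are analytic in $z\in U$, with bounds locally uniform in $x$ and $z$.

For nonreal $z$,
$$s(x,t;z)=\psi_-(x)\psi_+(t)-\psi_+(x)\psi_-(t).$$
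Comparison with the Green kernel gives
$$d(x,z):=[R(z)f](x)-v(x,z)=\psi_+(x,z)\int_{-\infty}^\infty\psi_-(t,z)f(t)\,dt. \tag{A8}$$
The last integral converges at $+\infty$ by the growth bound.

Since $1_{I'}(H)f=0$, the vector $R(z)f$ continues analytically through $I'$ with values in the Sobolev space $H^2$. Thus $d(0,z)$ and $\partial_xd(0,z)$ are analytic on the connected open set $(U\setminus\mathbb R)\cup I'$.

Suppose $d(0,z)$ is not identically zero. By Eq. (A8), the Weyl function of $H_+$ is
$$\frac{\psi_+'(0,z)}{\psi_+(0,z)}=\frac{\partial_xd(0,z)}{d(0,z)}$$
on both sides of $I'$. It is therefore meromorphic across $I'$, so $H_+$ has only discrete spectrum there. This contradicts the second observation.

Hence $d(0,z)\equiv0$. Since $\psi_+(0,z)\ne0$ for nonreal $z$, Eq. (A8) gives $R(z)f=v(\cdot,z)$ on $U\setminus\mathbb R$. For every compactly supported $g$, the function $\langle g,R(z)f\rangle$ thus extends analytically to all of $U$. Stone's formula gives $1_I(H)f=0$. The statement for $\rho_-$ follows by reflection. ∎

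### 6. Proof of Theorem 2(ii)–(iv)

For $\kappa>h$, let $I$ be the component of the open set $\{E:\gamma(E)<\kappa\}$ that contains $[E_-,E_+]$. Put
$$I_-=I\cap(-\infty,E_+),\qquad I_+=I\cap(E_-,\infty).$$
Both intervals meet $\Sigma$, by the definition of $E_\pm$. Since $H$ has no spectral weight in $[E_-,E_+]$,
$$1_{I_+}(H)P=0,\qquad1_{I_-}(H)Q=0.$$
Applying Lemma 3 with $I'=I_+$ or $I'=I_-$, we obtain
$$f\in\operatorname{Ran}P\cup\operatorname{Ran}Q,\quad\max\big(\rho_+(f),\rho_-(f)\big)\ge\kappa\quad\Longrightarrow\quad1_I(H)f=0. \tag{A9}$$

(ii) By Eq. (A9), all the functions in question are orthogonal to the range of $1_{I_-}(H)$. This range is a nonzero subspace of $\operatorname{Ran}P$.

(iii) The inequality $\rho_\pm(Pg)\ge h$ follows from Eq. (A7) if $h>0$, and is trivial if $h=0$. Suppose that one of the two rates is at least some $\kappa>h$. Outside the support of $g$ we have $Qg=-Pg$, so $Qg$ has the same rate. Applying Eq. (A9) to $Pg$ and $Qg$ gives $1_I(H)g=0$. Since $\rho_+(g)=\infty$, Lemma 3 now applies to the pair of intervals $I\subset\mathbb R$. It gives $g=0$, a contradiction.

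(iv) The lower bound follows from (i). Suppose that one of the rates of $W_n$ is at least some $\kappa>h_{\rm occ}$. Then $I$ contains $[E_0,E_+]$, and Eq. (A9) gives $W_n=0$, which is impossible.

Suppose instead that it is at least some $\kappa>h_{\rm emp}$. Then $I$ contains $[E_-,\infty)$. By Eq. (2), the function $(X-x_n)W_n$ lies in $\operatorname{Ran}Q$, and it has the same rates as $W_n$. Equation (A9) forces it to vanish, so again $W_n=0$. ∎
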